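\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cactus}{\textup{\textsc{cactus}}}
\newcommand{\thetatree}{\textup{\textsc{theta-tree}}}

\title{Tight and Nearly Tight Multiflow-Multicut Gaps\\ for Theta-Trees and Cactus Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The \emph{multiflow-multicut gap} of a family of graphs is the worst ratio between the cost of separating a collection of terminal pairs and the total flow that can be sent between them. Kalantarzadeh and Kumar proved that the gap of cactus graphs, and hence of planar graphs, is at least $16/7\approx 2.2857$, and later that the gap of cactus graphs is below $3.45$. We determine the gap of cactus graphs to within $2.1\%$: it is greater than $2.2867$, so $16/7$ is not tight, and it is at most $7/3$. We then consider \emph{theta-trees}, the series-parallel graphs obtained by allowing bundles of parallel paths in place of the cycles of a rooted cactus, and prove that their gap is exactly $3$. In particular, the gap of planar graphs is at least $3$. Both upper bounds come from one rounding scheme, in which the remaining radius at every point stochastically dominates a uniform random variable.
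\end{abstract}

\section{Introduction}

Consider an undirected graph with edge costs and $k$ source-sink pairs. In the \emph{minimum multicut problem}, we look for a cheapest set of edges meeting every path from a source to its sink. In the \emph{maximum multiflow problem}, we read the costs as capacities and pack such paths fractionally. The second problem is the dual of the natural LP relaxation of the first. The ratio of the two optima, called the \emph{multiflow-multicut gap}, is therefore also the integrality gap of this relaxation.

For one pair the gap is $1$~\cite{FF}. Garg, Vazirani and Yannakakis showed that it is $\Theta(\log k)$ in general~\cite{GVY96} and exactly $2$ for trees~\cite{GVY97}. It is bounded for planar graphs~\cite{KPR,TV}, and Conroy and Filtser~\cite{CF} showed that it is $\Theta(\log r)$ for $K_r$-minor-free graphs. Much less is known about the actual constants.

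Kalantarzadeh and Kumar were the first to separate planar graphs from trees. They proved a lower bound of $20/9$ and improved it to $16/7$ in the full version of their paper~\cite{KK}. Both bounds hold for cactus graphs. They asked whether tight results can be obtained for cactus, series-parallel or planar graphs, and this question is our starting point.

\subsection{Related Work}

In a second paper~\cite{KKupper}, the same authors proved an upper bound slightly below $3.45$ for cactus graphs. They also showed that the gap is exactly $3/2$ for cycles, and exactly $2$ for unicyclic graphs and for cacti whose cycles are arranged along a path.

The flow-cut gap of the \emph{demand} multicommodity flow problem is a different quantity, which equals $2$ for series-parallel graphs~\cite{CJLV,LR}. The lower bound of Lee and Raghavendra~\cite{LR} is built recursively from copies of $K_{2,n}$, as is one of our constructions. They substitute the copies for edges, whereas we attach them at vertices.

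\section{Preliminaries}

We may assume that all graphs are connected. A \emph{cactus} is a graph in which no two cycles share an edge.

\begin{Definition}
A \emph{theta-tree} is a graph that can be built from a single vertex by repeating the following step. Choose an existing vertex $P$, add a new vertex $Q$, and join $P$ to $Q$ by one or more new, internally disjoint paths. These paths are called \emph{ears}.
\end{Definition}

Cacti are the theta-trees in which every step adds at most two ears. Every theta-tree is series-parallel, meaning that it has no $K_4$ minor, and hence is planar.

When the edges have lengths, $d$ denotes the shortest-path distance in the whole graph. The parts of a partition of the vertices are called \emph{clusters}, and $u\sim v$ means that $u$ and $v$ are in the same cluster. We write $a_+=\max\{a,0\}$.

\subsection{The Linear Programming Relaxation}

Let $c(e)\ge0$ be the cost of edge $e$. The relaxation of minimum multicut is
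\[
\min\Big\{\sum_e c(e)x_e \;:\; x\ge 0,\ \ \sum_{e\in \pi}x_e\ge 1 \text{ for every source-sink path } \pi\Big\}.
\]
Its value $\OPT_{LP}$ equals that of a maximum multiflow. Let $\OPT_{IP}$ be the cost of a minimum multicut. For a family $\mathcal G$, the gap $\alpha(\mathcal G)$ is the supremum of $\OPT_{IP}/\OPT_{LP}$ over all instances on graphs of $\mathcal G$.

The theorem of Carr and Vempala~\cite{CV}, in the form of~\cite[Theorem~1]{KK}, says that for every instance on $\mathcal G$ and every feasible $x$ there is a random multicut containing each edge $e$ with probability at most $\alpha(\mathcal G)x_e$. Take as source-sink pairs all pairs at distance at least $2$, and let $x_e$ be half the length of $e$. This gives the following statement.

\begin{Lemma}\label{lem:cv}
Let $G\in\mathcal G$ have positive rational edge lengths, and let $p=\alpha(\mathcal G)/2$. There is a random partition of $V(G)$ such that $u\sim v$ implies $d(u,v)<2$, and $\Pr[u\not\sim v]\le p\,d(u,v)$ for all $u,v$.
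\end{Lemma}

\section{Our Results and Techniques}

Our first result improves both known bounds for cactus graphs.

\begin{Theorem}\label{thm:cactus}
$\displaystyle \frac{16}{7}<2.2867<\frac{528+480\sqrt3}{229+211\sqrt3}\le\alpha(\cactus)\le\frac73.$
\end{Theorem}

The gain over $16/7$ is numerically small, but the upper bound shows that no gain can exceed $1/21$. To get a substantially larger gap one has to leave the cactus graphs. Our second result gives the exact value for theta-trees.

\begin{Theorem}\label{thm:theta}
$\alpha(\thetatree)=3$. In particular, series-parallel graphs and planar graphs have gap at least $3$.
\end{Theorem}

A variant of the construction goes beyond $3$, at the price of planarity.

\begin{Theorem}\label{thm:tw}
Graphs of treewidth at most $3$, and hence $K_5$-minor-free graphs, have gap at least $16/5$.
\end{Theorem}

For the upper bounds, every cluster lies in a ball of radius $1$, and every point carries a \emph{budget} that says how much further its cluster may extend. The standard rounding for trees cuts at a random distance from the root modulo $1$, and each budget is then uniform on $[0,1]$. We only require that each budget stochastically dominates the uniform distribution. In Section~\ref{sec:patterns} we show that maintaining this property reduces to a problem on a single interval. Sections~\ref{sec:upper} and~\ref{sec:theta} solve that problem for cycles and for ears.

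The lower bound for cacti, in Section~\ref{sec:lower}, builds on two ideas from~\cite{KK}: using $1$-sums to bound the radius of a cluster, and counting the cuts on a cycle. We extend their count to cycles of several lengths with several marked vertices. The new ingredient is an instability. A certain linear function of the radius distribution grows geometrically along a chain of cycles once it exceeds a threshold, so it must stay below that threshold. This is impossible if the gap is $16/7$. The lower bounds in Theorems~\ref{thm:theta} and~\ref{thm:tw} come from explicit instances, given in Section~\ref{sec:explicit}.

\section{From Cut Patterns to Small Diameter Decompositions}\label{sec:patterns}

Call a real random variable $\beta\le1$ \emph{good} if $\Pr[\beta<r]\le r$ for all $r\in[0,1]$. A good variable is positive almost surely. By the quantile coupling, it can be coupled with a variable $b$, uniform on $[0,1]$, so that $b\le\beta$. A random finite set of cut points has \emph{density at most $p$} if the expected number of cuts in any segment is at most $p$ times its length. A fixed point is then almost surely not a cut, and we ignore events of probability zero.

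\begin{Definition}
Let $w\in[0,1]$ and $p\ge1$. A \emph{$(w,p)$-pattern} consists of a variable $t$, uniform on $[0,1]$, a random nonempty set of cuts in $[0,1+w]$ of density at most $p$, and a random function $\beta$ on the resulting pieces, with the following properties.
\begin{enumerate}
\item On the first piece, $\beta(x)=t-x$.
\item On the last piece, $\beta(x)=r(t)-(1+w-x)$, where $r(t)=t-1+w$ if $t>1-w$, and $r(t)=1$ otherwise.
\item Every other piece has a \emph{centre} $c\in[0,1+w]$, and $\beta(x)=1-|x-c|$ on that piece.
\item For every fixed $x$, the variable $\beta(x)$ is good.
\end{enumerate}
\end{Definition}

\begin{Lemma}\label{lem:glue}
If a $(1,p)$-pattern exists, then $\alpha(\cactus)\le2p$. If a $(w,p)$-pattern exists for every $w\in[0,1]$, then $\alpha(\thetatree)\le2p$.
\end{Lemma}

\begin{proof}
Take an optimal LP solution and $\varepsilon>0$, and view each edge $e$ as a segment of length $2x_e+\varepsilon$. We construct random cuts of density at most $p$ and assign all other points to clusters, so that points joined by a cut-free path have the same cluster. Each cluster has a centre, and each point $x$ has a good budget $\beta(x)$ satisfying
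\begin{equation}\label{eq:budget}
\beta(x)\le 1-d(x,\text{centre of the cluster of }x).
\end{equation}
This suffices. The budgets of the vertices are positive, so two vertices in one cluster are at distance less than $2$. The edges containing a cut therefore form a multicut. Its expected cost is at most $p\sum_e c(e)(2x_e+\varepsilon)$, and we let $\varepsilon\to0$.

We follow the construction of the graph. Adding ears does not change distances between existing points. The initial vertex is the centre of its cluster and has budget $1$. Consider a step with ends $P,Q$, and put $\delta=d(P,Q)$. Choose a uniform variable $b\le\beta(P)$. If $b>\delta$, put $Q$ in the cluster of $P$ with $\beta(Q)=b-\delta$. Otherwise make $Q$ the centre of a new cluster, with $\beta(Q)=1$. In both cases $\beta(Q)\ge(b-\delta)\bmod1$, so $\beta(Q)$ is good.

For a cactus we proceed slightly differently. We double every bridge, so that all blocks are cycles. We treat each cycle as a single ear with $Q=P$ and $\delta=0$, and leave $\beta(P)$ unchanged.

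Identify an ear with $[0,L]$, where $P$ is at $0$. Put
\[
w=\tfrac12(L-\delta),\qquad m=\delta+w,\qquad h(x)=d(P,x)=\min\{x,\delta+L-x\}\le m.
\]

\emph{Case 1: $m\le1$.} If $b>m$, put the entire ear in the cluster of $P$, with $\beta(x)=b-h(x)$. If $b\le m$, take a $(w/m,p)$-pattern with $t=b/m$, and scale its positions and budgets by $m$. Since this event has probability $m$, the cuts have density at most $p$. The first and last pieces join the clusters of $P$ and $Q$, and the other pieces become new clusters with their given centres. Let $Y$ be the scaled budget at $x$. Set $\beta(x)=Y$ in the cluster of $P$, and $\beta(x)=Y+1-m$ in every other cluster. As $t>1-w/m$ is equivalent to $b>\delta$, condition~\eqref{eq:budget} holds.

Fix $x$ and write $h=h(x)$. In the cluster of $P$ we have $Y\le m-h$. Hence $\beta(x)\ge\psi(Y)$, where $\psi(r)=r$ for $r\le m-h$, and $\psi(r)=r+1-m$ otherwise. On the event $b\le m$, the distribution of $Y$ stochastically dominates Lebesgue measure on $[0,m]$. The increasing function $\psi$ maps this measure to Lebesgue measure on $[0,m-h]\cup[1-h,1]$. On the event $b>m$, the distribution of $\beta(x)$ is Lebesgue measure on $[m-h,1-h]$. So $\beta(x)$ is good.

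\emph{Case 2: $m>1$.} Let $w'=\min\{w,1\}$ and $J=[m-1,m+w']$. Outside $J$, cut at the points with $h(x)\equiv b\pmod 1$, and set $\beta(x)=(b-h(x))\bmod 1$, which is uniform. Each such cut is the centre of a new cluster, extending from it towards $J$. On $J$, use a $(w',p)$-pattern with $t=(b-m)\bmod1$, whose first and last pieces continue the clusters arriving at the ends of $J$.

It remains to check that the arriving budgets suffice. At the left end the budget is at least $t$. If $w>1$, the budget at the right end is $t=r(t)$. If $w\le1$, the right end is $Q$. Then either $\beta(Q)=1$, or $b>\delta$, in which case $t=b-m+1>1-w$ and $r(t)=b-\delta=\beta(Q)$. Thus \eqref{eq:budget} holds.

For a cycle we have $w=m$, so both cases use only the $(1,p)$-pattern.
\end{proof}

\section{$\frac73$ Upper Bound for Cactus Graphs}\label{sec:upper}

We will repeatedly use the following observation. If $y$ is uniform on $[0,1]$ and $x\in[0,1]$, then
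\begin{equation}\label{eq:double}
\text{on the event } y\le x, \text{ the variable } 1-|x-2y| \text{ has density $1$ on } [1-x,1].
\end{equation}
So a cluster starting at $y$ can be centred at $2y$ with no loss compared to the tree rounding. On the interval $[0,2]$, cuts at distances $y$ and $1-y$ from the two ends then ask for the same centre. The pattern below uses this to avoid a third cut with probability $2/3$. By Lemma~\ref{lem:glue}, it proves the upper bound in Theorem~\ref{thm:cactus}.

\begin{Lemma}
There is a $(1,\frac76)$-pattern.
\end{Lemma}

\begin{proof}
We first define variables $y$ and $y'$. If $t\le\frac13$ or $t>\frac23$, let $y=y'=t$. Otherwise use a fair coin to choose one of the two types below that apply to $t$, and let $y'=1-y$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
\text{type}&\text{range of }t&y&\text{range of }y\\\hline
\mathrm{I}&(\frac13,\frac12]&\frac7{12}-\frac t2&[\frac13,\frac5{12})\\
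\mathrm{II}&(\frac12,\frac23]&\frac34-\frac t2&[\frac5{12},\frac12)\\
\mathrm{III}&(\frac12,\frac23]&\frac14+\frac t2&(\frac12,\frac7{12}]\\
\mathrm{IV}&(\frac13,\frac12]&\frac5{12}+\frac t2&(\frac7{12},\frac23]
\end{array}
\]
Then $y$ is uniform on $[0,1]$, and exchanging $y$ with $y'$ preserves the joint distribution. Let $Z=\min\{t,y\}$ and $Z'=\min\{t,y'\}$, and let $N$ be their common distribution function, which is continuous. Make a left cut at $\frac67N(Z)$ and a right cut at $2-\frac67N(Z')$. Between them, proceed as follows.
\begin{itemize}
\item If $t\le\frac13$, make a third cut at $1\pm\frac37t$, with a uniformly random sign. The two inner pieces have centres $2t$ and $2-2t$, in this order.
\item If $\frac13<t\le\frac23$, the inner piece has centre $2y=2-2y'$.
\item If $t>\frac23$, the inner piece has centre $1$.
\end{itemize}
The left, third and right cuts have density $\frac76$ on $[0,\frac67]$, $[\frac67,\frac87]$ and $[\frac87,2]$, respectively. By symmetry, it remains to show that $\beta(x)$ is good for $x\le1$.

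\medskip\noindent\emph{Step 1: the left cut lies in $[\frac67Z,Z]$.}
We have $N(z)=z+\Pr[t\le z<y]$, so it is enough to bound this probability by $z/6$. Only types I and IV contribute, and each contributes at most $\frac12(\min\{z,\frac12\}-\frac13)_+\le z/6$. For $z\le\frac25$, the total is at most $(z-\frac13)_+\le z/6$. For $\frac25\le z\le\frac5{12}$, type I contributes at most $\frac5{12}-z$, and the total is at most $\frac14-\frac z2\le z/6$. For $z\ge\frac5{12}$, type I contributes nothing.

\medskip\noindent\emph{Step 2: a simpler budget.}
For $x\le\frac67$, we claim that
\[
\beta(x)\ge\beta_0(x):=\begin{cases}t-x&\text{if }x<Z,\\ 1-|x-2y|&\text{if }x\ge Z.\end{cases}
\]
Let $c$ be the centre of the piece following the left cut. For $x\ge Z$, the claim holds because either $c=2y$ or $x\le c\le2y$. Before the left cut we have equality. Between the left cut and $Z$ we have $\beta(x)=1-c+x$ and $x\ge\frac67Z$, so it suffices to check that $t+c-1\le\frac{12}7Z$.

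For $t\le\frac13$, the left side is at most $0$. For $t>\frac23$, it equals $Z$. For types I and II, it is at most $\frac12$, while $Z\ge\frac13$. For type III, it is at most $\frac56$, while $Z\ge\frac12$. For type IV, it equals $2t-\frac16$, while $Z=t\le\frac12$. The inequality holds in every case.

\medskip\noindent\emph{Step 3: $\beta_0(x)$ is good.}
By \eqref{eq:double}, the event $y\le x$ contributes density $1$ on $[1-x,1]$. On the event $t>x$, the variable $t-x$ has density $1$ on $[0,1-x]$. The event $y>x$ is obtained from $t>x$ by removing $A=\{y\le x<t\}$ and adding $B=\{t\le x<y\}$, and $\Pr[A]=\Pr[B]$. So it suffices to show that $\beta_0(x)$ on $B$ stochastically dominates $t-x$ on $A$.

On $B$, the value $\beta_0(x)$ is $t+x-\frac16$ for type I and $\frac16+x-t$ for type IV. Both are at least $\frac16$. On $A$, we have $t-x\le\frac16$, except possibly for type II with $\frac5{12}\le x<\frac12$. For such $x$, the event $B$ contains only type IV, and $\beta_0(x)$ on $B$ has density exactly $\frac12$ on $[\frac16,x-\frac16]$. The event $A$ contains only types I and II. Thus $t-x$ on $A$ has density at most $\frac12$, and is at most $\frac23-x\le x-\frac16$. Domination follows in this case too.

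\medskip\noindent\emph{Step 4: $\frac67\le x\le1$.}
Now $x$ lies in an inner piece. Writing $c$ for its centre, we need $\Pr[|x-c|\le a]\ge a$ for $a\in[0,1]$. On the event $\frac13<t\le\frac23$, the centre has density $\frac12$ on $[\frac23,\frac43]$. This settles $a\le\frac17$. For $a\ge\frac17$, the event $t>\frac23$ contributes $\frac13$, which settles $a\le\frac13$. For $\frac13\le a\le\frac23$, the event that $\frac13<t\le\frac23$ and $|c-1|\le a-\frac13$ contributes a further $a-\frac13$. Finally, if $t\le\frac13$ then $|x-c|\le1-2t+\frac37t\le1-t$. For $a\ge\frac23$, this contributes the remaining $a-\frac23$.
\end{proof}

\section{A Lower Bound Above $\frac{16}{7}$ for Cactus Graphs}\label{sec:lower}

Throughout this section, let $p=\alpha(\cactus)/2\ge1$ and $\eta=1-1/p$. A gap of $16/7$ corresponds to $\eta=1/8$.

A \emph{bouquet} consists of four cycles through a common vertex. Their lengths are $2\ell$ for $\ell\in\{\frac12,\frac23,\frac{11}{12},1\}$, and all edges have length $\frac1{12}$. Let $U$ be the infinite cactus obtained from a root by attaching a bouquet to it, then to every new vertex, and so on. Let $U_v$ consist of the bouquet attached to $v$ and all its descendants. Given a partition of $V(U)$, define
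\[
\rho_v=\max\{d(v,u):u\in V(U_v),\ u\sim v\}.
\]
The next lemma is a form of the $1$-sum argument in~\cite[Theorems~4 and~7]{KK}.

\begin{Lemma}\label{lem:rooted}
There is a random partition of $V(U)$ that has the two properties in Lemma~\ref{lem:cv} and satisfies $\rho_v<1$ for all $v$.
\end{Lemma}

\begin{proof}
Run the construction for $n$ generations, attaching $n$ bouquets instead of one each time, and apply Lemma~\ref{lem:cv}. Independently choose a uniformly random bouquet at each vertex that has them. Following the chosen bouquets from the root gives an isometric copy of the first $n$ generations of $U$, with a random partition.

At any vertex $v$, at most one of the $n$ bouquets, taken with its descendants, contains a vertex $u\sim v$ with $d(u,v)\ge1$. Hence $\Pr[\rho_v\ge1]\le1/n$ in the chosen copy. Extend the partition to $U$ by singletons. The partitions of a countable set form a compact metrizable space, so a subsequence of these distributions converges weakly as $n\to\infty$. Every required property is a bound on the probabilities of events $u\sim v$, and so holds in the limit.
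\end{proof}

Fix such a random partition. For $a\in\{0,\frac1{12},\dots,1\}$, define the \emph{deficit}
\[
D_v(a)=a-\tfrac1p\Pr[\rho_v\ge1-a].
\]
Then $D_v(0)=0$ and $D_v(1)=\eta$. Let $\mathcal D$ be the convex hull of the vectors $D_v$, which is a bounded set.

Suppose $u\in V(U_s)$ and $d(s,u)=x\le1-a$. If $\rho_u\ge1-a-x$, then $u\not\sim s$ or $\rho_s\ge1-a$. Since $\Pr[u\not\sim s]\le px$, we get
\begin{equation}\label{eq:shift}
D_u(a+x)\ge D_s(a).
\end{equation}
Taking $x=1-a$ shows that $D(a)\le\eta$ for all $D\in\mathcal D$ and all $a$.

\subsection{Counting Cuts on a Cycle}

For one of the four values of $\ell$, and a multiple $x$ of $\frac1{12}$ with $0<x\le\ell/2$, put
\[
\mu_{\ell,x}(D)=\frac x2-\frac{3\eta}2+D(1-\ell)+\frac12D(1-x).
\]
The case $\ell=1$, $x=\frac12$ of the first inequality in \eqref{eq:cycle} below is, in our notation, the inequality behind the bound $16/7$ of~\cite{KK}.

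\begin{Lemma}\label{lem:cycle}
For every $D\in\mathcal D$ and all such $\ell,x$, there is $D'\in\mathcal D$ with
\begin{equation}\label{eq:cycle}
D'(x)\ge\mu:=\mu_{\ell,x}(D),\qquad D'(a+x)\ge D(a)\quad\text{for all }a\le1-x.
\end{equation}
If $\ell=1$ and $x=\frac12$, then $D'$ also satisfies
\begin{align}
D'(\tfrac14)+D'(\tfrac34)&\ge2\mu-\tfrac14+D(\tfrac14),\label{eq:two}\\
D'(\tfrac13)&\ge2\mu-\eta-\tfrac18.\label{eq:four}
\end{align}
\end{Lemma}

\begin{proof}
By linearity, we may assume $D=D_s$. Consider the cycle of length $2\ell$ attached to $s$. Let $u,v$ be its two vertices at distance $x$ from $s$, and set $D'=(D_u+D_v)/2$. The second part of \eqref{eq:cycle} follows from \eqref{eq:shift}.

For a vertex $y$ of the cycle, let $I(y,a)$ indicate that $y\not\sim s$ and $\rho_y\ge1-a$. Put $h=d(s,y)$. If $y\sim s$, then $\rho_s\ge h+\rho_y$. Together with $\rho_s<1$, this gives
\begin{equation}\label{eq:indicator}
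D_y(a)\ge\begin{cases}a-\frac1p\E\, I(y,a)&\text{if }a\le h,\\[2pt] h+D(a-h)-\frac1p\E\, I(y,a)&\text{if }a\ge h.\end{cases}
\end{equation}

Let $y_1,\dots,y_k$ be distinct vertices of the path from $u$ through $s$ to $v$, and suppose $a_i+a_j\le d(y_i,y_j)$ for all $i\ne j$. We claim that $S=\sum_iI(y_i,a_i)$ satisfies
\begin{equation}\label{eq:count}
\tfrac1p\E\, S\le2x-2\mu.
\end{equation}
Two vertices counted by $S$ lie in different clusters, since otherwise their cluster would contain two vertices at distance at least $(1-a_i)+d(y_i,y_j)+(1-a_j)\ge2$. Let $X$ and $Y$ count the edges joining different clusters on the cycle and on the path, respectively. Then $S\le Y$. If $\rho_s<\ell$, then $X\ge2$. If $\rho_s<x$, then in addition $Y\ge2$ and $S\le X-1$. Hence, in all cases,
\[
S\le Y+X-2\cdot\one[\rho_s<\ell]-\one[\rho_s<x].
\]
Now take expectations, using $\E Y\le2px$, $\E X\le2p\ell$ and $\frac1p\Pr[\rho_s<r]=r-\eta+D(1-r)$. This proves \eqref{eq:count}.

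We apply \eqref{eq:count} and \eqref{eq:indicator} to several families of pairs $(y_i,a_i)$. The family $\{(u,x),(v,x)\}$ gives $D'(x)\ge\mu$. This completes the proof of \eqref{eq:cycle}, and shows that every $\mu_{\ell,x}$ is at most $\eta$ on $\mathcal D$.

Now let $\ell=1$ and $x=\frac12$, so that $\mu=\frac14-\frac32\eta+\frac12D(\frac12)$. Averaging over the family $\{(u,\frac14),(v,\frac34)\}$ and its mirror image gives \eqref{eq:two}. Next, let $u^\circ,v^\circ$ be the neighbours of $s$ on the cycle, and put $D^\circ=(D_{u^\circ}+D_{v^\circ})/2$. The family $\{(u,\frac13),(v,\frac13),(u^\circ,\frac1{12}),(v^\circ,\frac1{12})\}$ gives
\[
D'(\tfrac13)+D^\circ(\tfrac1{12})\ge\mu-\tfrac1{12}.
\]
On the other hand, $D^\circ(\frac7{12})\ge D(\frac12)$ by \eqref{eq:shift}, and so
\[
\eta\ge\mu_{11/12,\,5/12}(D^\circ)\ge\tfrac5{24}-\tfrac32\eta+D^\circ(\tfrac1{12})+\tfrac12D(\tfrac12)=D^\circ(\tfrac1{12})+\mu-\tfrac1{24}.
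\]
Combining the last two displays yields \eqref{eq:four}.
\end{proof}

\subsection{An Unstable Recurrence}

Let $\gamma=(\sqrt3-1)/2$, so that $\gamma(1+\gamma)=\frac12$.

\begin{Lemma}\label{lem:unstable}
Every $D\in\mathcal D$ satisfies
\begin{equation}\label{eq:unstable}
\tfrac18-\tfrac32\eta+D(\tfrac12)+\tfrac12D(\tfrac34)+\gamma D(\tfrac13)\le(1+\gamma)\left(3\eta-\tfrac13\right).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\Phi(D)=D(\frac13)+\gamma D(\frac23)$, and let $\Phi^*<\infty$ be its supremum on $\mathcal D$. Applying \eqref{eq:cycle} with $\ell=\frac23$ and $x=\frac13$ gives
\[
\Phi(D')\ge\tfrac16-\tfrac32\eta+(1+\gamma)D(\tfrac13)+\tfrac12D(\tfrac23)=\tfrac16-\tfrac32\eta+(1+\gamma)\Phi(D).
\]
Hence $\gamma\Phi^*\le\frac32\eta-\frac16$, which says that $\Phi^*$ is at most the right side of \eqref{eq:unstable}.

Given $D$, now apply \eqref{eq:cycle} with $\ell=\frac12$ and $x=\frac14$, followed by \eqref{eq:shift} with $x=\frac1{12}$. We obtain $D''\in\mathcal D$ with $D''(\frac13)\ge\mu_{1/2,\,1/4}(D)$ and $D''(\frac23)\ge D(\frac13)$. So the left side of \eqref{eq:unstable} is at most $\Phi(D'')\le\Phi^*$.
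\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:cactus}]
Start from any $D^1\in\mathcal D$, and obtain $D^{k+1}$ from $D^k$ by Lemma~\ref{lem:cycle} with $\ell=1$ and $x=\frac12$. Let $\bar D$ be a limit point of the averages $\frac1K\sum_{k=1}^KD^k$. It satisfies \eqref{eq:unstable}. Since $\mathcal D$ is bounded, inequalities \eqref{eq:cycle}--\eqref{eq:four} hold with $D=D'=\bar D$. In particular, $\bar D(\frac12)\ge\mu=\frac14-\frac32\eta+\frac12\bar D(\frac12)$, so $\mu\ge\frac12-3\eta$. Consequently,
\[
\bar D(\tfrac12)\ge\tfrac12-3\eta,\qquad \bar D(\tfrac34)\ge\tfrac34-6\eta,\qquad \bar D(\tfrac13)\ge\tfrac78-7\eta.
\]
Substituting in \eqref{eq:unstable} gives
\[
1-\tfrac{15}2\eta+\gamma\left(\tfrac78-7\eta\right)\le(1+\gamma)\left(3\eta-\tfrac13\right),
\qquad\text{that is,}\qquad \eta\ge\frac{32+29\gamma}{252+240\gamma}.
\]
Therefore
\[
\alpha(\cactus)=\frac2{1-\eta}\ge\frac{528+480\sqrt3}{229+211\sqrt3}=2.28674\ldots\qedhere
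\]
\end{proof}

\section{Upper Bound of $3$ for Theta-Trees}\label{sec:theta}

By Lemma~\ref{lem:glue}, the following lemma proves the upper bound in Theorem~\ref{thm:theta}.

\begin{Lemma}
For every $w\in[0,1]$ there is a $(w,\frac32)$-pattern.
\end{Lemma}

\begin{proof}
Put $s=t-1+w$ and
\[
\tau=\min\Big\{\frac{1+w}2,\frac{3-w}4\Big\},\qquad
\omega=1+\frac w3-\frac{2\tau}3=\max\Big\{\frac23,\frac{1+w}2\Big\},
\]
\[
\kappa(t)=\begin{cases}\min\{w,\,2-w-2t\}&\text{if }t\le1-\frac w2,\\[2pt] (2t-2+\frac23w)_+&\text{if }t>1-\frac w2.\end{cases}
\]
Note that $\frac12\le\tau\le\min\{\frac23,1-\frac w2\}$, that $0\le\kappa\le w$, and that $\kappa(\tau)=2\tau-1$. The first branch of $\kappa$ is nonincreasing, and the second is at most $(2t-\frac43)_+$. Hence
\begin{equation}\label{eq:kappa}
\kappa(t)\le\min\{2t-1,\ t-\tfrac13\}\qquad\text{for }t>\tau.
\end{equation}

We make up to three cuts: a \emph{left cut} at $\frac23t$, a \emph{middle cut} at $\omega+\frac23t$ if $t\le\tau$, and a \emph{right cut} at $1+w-\frac23s$ if $s>0$. They have density $\frac32$ on $[0,\frac23]$, $[\omega,1+\frac w3]$ and $[1+\frac w3,1+w]$, respectively.

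If there is a middle cut, the piece before it has centre $\min\{2t,1\}$ and the piece after it has centre $1+\kappa(t)$. Otherwise the piece after the left cut has centre $1+\kappa(t)$. When $s\le0$, the piece with centre $1+\kappa(t)=1+w$ is the last piece, and this centre gives exactly the budget required by $r(t)=1$. We check that $\beta(x)$ is good in three ranges.

\medskip\noindent\emph{Range 1: $x\le\frac23$.}
Let $c$ be the centre of the piece following the left cut. By \eqref{eq:kappa}, either $c=2t$ or $1\le c\le2t$, and also $c\le\max\{1,t+\frac23\}$. So $\beta(x)\ge1-|x-2t|$ for $t\le x$. For $x<t\le\frac32x$, we get
\[
\beta(x)=1-c+x\ge\min\{x,\ x+\tfrac13-t\}\ge\tfrac32x-t.
\]
For $t>\frac32x$, we have $\beta(x)=t-x$. These three lower bounds have density $1$ on $[1-x,1]$, $[0,\frac x2]$ and $[\frac x2,1-x]$, respectively.

\medskip\noindent\emph{Range 2: $x=1+w-y$ with $0\le y\le\frac23w$.}
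If $0<s\le y$, the piece containing $x$ has its centre at distance $\min\{2s,w\}$ from the right end, so $\beta(x)\ge1-|y-2s|$. If $y<s\le\frac32y$, its centre lies in $[1,1+w]$, so $\beta(x)\ge\min\{y,1-y\}\ge\frac y2\ge s-y$. If $s>\frac32y$, then $\beta(x)=s-y$. The lower bounds $1-|y-2s|$ and $s-y$ have density $1$ on $[1-y,1]$ and $[0,w-y]$. With the remaining probability $1-w$, we have $s\le0$ and $\beta(x)=1-y$. So $\beta(x)$ is good.

\medskip\noindent\emph{Range 3: $x=1+z$ with $-\frac13\le z\le\frac w3$.}
Here $\beta(x)=1-|x-c|$, where $c$ is the centre of the piece containing $x$. Put
\[
\theta=\tfrac32(x-\omega)=\tau-\tfrac w2+\tfrac32z\le\tau.
\]
Then $c=\min\{2t,1\}$ if $\theta<t\le\tau$, and $c=1+\kappa(t)$ otherwise. We must show that $\Pr[|x-c|>a]\le1-a$ for $a\in[0,1]$.

Suppose first that $0<a\le|z|$. If $z<0$, then $\theta\le\frac12+\frac32z$, and the values $t\in[\frac12+z,\frac12]$ give centres of density $\frac12$ on $[x-|z|,x+|z|]$. If $z>0$, the values $t\in[1-\frac w3,1-\frac w3+z]$ do the same. Either way, $\Pr[|x-c|\le a]\ge a$.

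Now let $a>|z|$ and put $\sigma=a+z>0$. Then $x-a<1<x+a$ and $1-a=1+z-\sigma$. The values $t\in[0,1]$ with $|x-c|>a$ lie in the sets
\[
B_1=\{t:\theta<t<\tfrac{x-a}2\},\quad B_2=\{t\le\theta:\kappa(t)>\sigma\},\quad B_3=\{t>\tau:\kappa(t)>\sigma\}.
\]
If $\sigma\ge w$, then $B_2$ and $B_3$ are empty, and $B_1$ has measure at most $\frac{1-a}2$ because $\theta_+\ge z/2$.

So assume $\sigma<w$, and put $q=1-\frac{w+\sigma}2\le1-\sigma$. The set where $\kappa>\sigma$ is $[0,q)\cup(1-\frac w3+\frac\sigma2,1]$. Therefore
\begin{align*}
|B_1\cup B_2|&\le\max\Big\{0,\ \frac{x-a}2,\ \min\{\theta,q\}\Big\},\\
|B_3|&=(q-\tau)_++\Big(\frac w3-\frac\sigma2\Big)_+\le\max\Big\{0,\ \frac12-\sigma,\ \frac13-\frac\sigma2\Big\},
\end{align*}
where the last inequality uses $q-\tau\le\frac12-\frac{w+\sigma}2$. It follows that $|B_3|\le(\frac23-\sigma)_+\le1-a$, and that $\frac{x-a}2+|B_3|\le\frac{x-a}2+\frac{1-\sigma}2=1-a$. It remains to show that $M=\min\{\theta,q\}+|B_3|$ is at most $1+z-\sigma$.
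\begin{itemize}
\item If $\sigma\le\frac23w$, we use $\theta\le\tau-\frac w3+z$ to get $M\le z+\max\{\tau,q\}-\frac\sigma2$. Both $\tau$ and $q$ are at most $1-\frac\sigma2$.
\item If $\sigma>\frac23w$ and $z\ge0$, then $\theta\le\tau$ gives $M\le q\le1-\sigma$.
\item If $\sigma>\frac23w$ and $z<0$, then $M\le z+\max\{\tau,q\}-\frac w2\le z+1-w\le1+z-\sigma$.\qedhere
\end{itemize}
\end{proof}

\section{Explicit Constructions for the Lower Bounds $3$ and $\frac{16}{5}$}\label{sec:explicit}

Both constructions have two parameters $n$ and $K$, and start from a single vertex of level $0$. All edges have length $1$. Given a multicut, the clusters are the components left after its removal.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:theta}]
For $k=1,\dots,K$ and each vertex $s$ of level $k-1$, add $n$ new vertices, called the \emph{tips} of $s$. Tips have no level. For each tip $t$, add $n$ vertices of level $k$, each adjacent to both $s$ and $t$. We call these $n$ vertices \emph{siblings}. The new edges have cost $n^{-2k}$.

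The result is a theta-tree with $n^{2k}$ vertices of level $k$ and total edge cost $2K$. The source-sink pairs are all pairs at distance at least $6$. Setting every $x_e=\frac16$ shows that $\OPT_{LP}\le K/3$.

Fix a multicut. Call a vertex \emph{open} if its cluster contains one of its own tips, and let $o_k$ be the fraction of level-$k$ vertices that are open. Let $v$ have level $k$, and let $s,t$ be the vertices to which it was attached. The number of removed edges among $vs$ and $vt$ is at least
\[
\one[s\text{ is not open}]+\one[v\not\sim s\text{ and }v\not\sim t].
\]
Tips of two different siblings are at distance $6$. Hence, in each group of siblings, the clusters of $s$ and $t$ together contain at most two open vertices. So the second indicator has average at least $o_k-2/n$ over level $k$. The cost of the multicut is therefore at least
\[
\sum_{k=1}^K\Big(1-o_{k-1}+o_k-\frac2n\Big)\ge K-1-\frac{2K}n.
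\]
The gap of this instance is at least $3(1-\frac1K-\frac2n)$, which tends to $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
For $k=1,\dots,K$, give each vertex $s$ of level $k-1$ a set of $n$ tips $t$. For each tip add $n$ vertices $u$. For each $u$ add $n$ copies of the tree with edges $sy,ty,yv,vz,zu$, where $y,v,z$ are new vertices and $v$ has level $k$. The new edges have cost $n^{-3k}$. The bags $\{s,t\}$, $\{s,t,u\}$, $\{s,t,u,y\}$ and $\{u,y,v,z\}$, nested in this order, give a tree decomposition of width $3$. The source-sink pairs are all pairs at distance at least $8$, so $\OPT_{LP}\le5K/8$.

Fix a multicut, and define open vertices and $o_k$ as before. A tree that meets $j$ clusters loses at least $j-1$ edges. So the number of edges removed from one of our trees is at least
\[
\one[s\text{ is not open}]+\one[u\not\sim s,\ u\not\sim t]+\one[v\not\sim s,\ v\not\sim t,\ v\not\sim u].
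\]
Two vertices $u$ belonging to the same tip are at distance $8$, so the second indicator has average at least $1-2/n$. Two vertices $v$ belonging to the same $u$ are at distance $4$, and their tips are at distance $8$. So the third indicator has average at least $o_k-3/n$. Summing over $k$, the multicut costs at least $2K-1-5K/n$. The resulting bound on the gap tends to $16/5$.
\end{proof}

\section{Conclusions and Future Work}

We determined the multiflow-multicut gap of theta-trees, and narrowed the range for cactus graphs from $[16/7,\,3.45]$ to $[2.2867,\,7/3]$. We did not determine the exact value for cactus graphs. The upper bound of $3$ also does not extend to all series-parallel graphs by our argument, which relies on every bundle of ears meeting the earlier graph in a single vertex. Whether the gap of series-parallel graphs, or even of planar graphs, equals $3$ remains open. By Theorem~\ref{thm:tw}, a proof for planar graphs would have to use more than the absence of a $K_5$ minor.

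\end{document}
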